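\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\begin{document}

\title{Neutrino Masses and Dark Matter Stability in a 3HDM with Only Two Right-Handed Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how many right-handed neutrinos are needed in a three-Higgs-doublet model (3HDM) whose dark matter is stabilized by the remnant of a non-Abelian symmetry. The smallest known models use three. We prove that no unitary flavor group, of any order, can do with fewer. Once the group may contain generalized CP transformations, two suffice, and the lepton sector is then unique. Its symmetry is a $D_4$ in which CP exchanges the active and dark fields. The tree-level seesaw has rank one and the dark loop supplies the second mass. Leptonic CP violation is spontaneous, and a sum rule fixes the Majorana phase, up to a twofold ambiguity, from the oscillation parameters and the ratio of the dark and active contributions. The CKM phase needs a separate source. We provide one with arbitrarily heavy fields that leave the sum rule intact.
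\end{abstract}

\section{Introduction}

Neutrino oscillations and dark matter (DM) both call for fields that the Standard Model (SM) does not contain. The first needs two independent neutrino masses~\cite{nufit}, and the second needs a neutral particle protected from decay. It is natural to ask how few new fields can provide both.

The scoto-seesaw mechanism~\cite{Rojas,Aranda} does so with two right-handed (RH) neutrinos. One of them gives a rank-one mass matrix through the type-I seesaw~\cite{seesaw}. The other is odd under a $Z_2$ parity and, together with an inert scalar doublet, generates the second mass at one loop~\cite{Tao,Ma}. The lightest odd particle is stable.

This parity need not be a separate assumption. In the \emph{discrete dark matter} (DDM) mechanism~\cite{Hirsch,Boucenna} it is what remains of a non-Abelian flavor group after electroweak symmetry breaking. Ref.~\cite{A4} obtained a scoto-seesaw in this way from $A_4$, with four Higgs doublets and three RH neutrinos. Bonilla and Layana-Ram\'irez~\cite{BL} reduced the scalar sector to three doublets by using $S_3$ or $D_4$. They found that a flavor doublet of RH neutrinos cannot fit the data, and added a third RH neutrino. Peinado, P\'erez-Lorenzana and Toledo~\cite{PPT} examined $S_3$, $D_4$, $Q_6$ and $D_6$, allowed complex couplings, and arrived at the same $D_4$ field content. In all these three-Higgs-doublet models (3HDMs) the seesaw already has rank two at tree level.

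This leaves a question open: \emph{is there any group for which a 3HDM realizes the DDM mechanism with just the two RH neutrinos of the original scoto-seesaw?}

In this work we answer it for all groups and all lepton assignments. For unitary groups the answer is no, and with three RH neutrinos the two Yukawa structures of Ref.~\cite{BL} are the only ones possible. For groups containing generalized CP transformations there is exactly one solution, in which the seesaw and dark Yukawa couplings are complex conjugates of each other. We solve this model in closed form. It reproduces all six oscillation parameters, including a CP-violating Dirac phase, and it constrains the Majorana phase. The price is that the CKM phase must come from explicit breaking or from additional heavy fields.

Several ingredients are known. The closest construction is Ivanov's scotogenic model~\cite{Ivanov}, based on the order-four CP symmetry (CP4) of Ref.~\cite{IvanovSilva}, where the Yukawa couplings of two doublets are also related by conjugation. There CP4 is unbroken, so both doublets are inert, there is no leptonic CP violation, and a tree-level term requires a third RH neutrino. Breaking CP by real vacuum expectation values (vevs) is the ``real CP violation'' of Refs.~\cite{MY,Lavoura}, used in a scotogenic model in Ref.~\cite{FGJL}. A scoto-seesaw with spontaneous CP violation, based on an Abelian $Z_8$ and a complex singlet, was given in Ref.~\cite{BJSV}. For the CKM phase we adapt the mechanism of Ref.~\cite{BBP}.

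Section~\ref{sec:min} states the assumptions and constraints. Section~\ref{sec:uni} treats unitary groups. Section~\ref{sec:d4} derives the new model, its predictions and two benchmark points, and Section~\ref{sec:conc} summarizes.

\section{Minimal Models}
\label{sec:min}

We consider renormalizable models with the SM fermions, three Higgs doublets $H_1$ and $\Phi=(H_2,\eta)^T$, and $n$ RH neutrinos $N=(N_1,\dots,N_n)^T$ with a non-singular Majorana mass matrix. The Lagrangian is invariant under a group $G_D$ of arbitrary order. We call an element \emph{unitary} if it only mixes fields with equal gauge charges, and \emph{CP-like} if it combines such a mixing with CP. The framework of Ref.~\cite{BL} consists of three requirements.
\begin{enumerate}[(i)]
\item $H_1$ is a singlet of $G_D$ and is the only doublet coupled to quarks. $\Phi$ is irreducible, meaning that no direction in the $(H_2,\eta)$ plane is preserved by all of $G_D$.
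\item The vacuum $\langle H_1^0\rangle=v_1/\sqrt2$, $\langle H_2^0\rangle=v_2/\sqrt2$, $\langle\eta\rangle=0$, with $v_1v_2\neq0$, is invariant under a unitary element $S$ that acts as $\eta\to\omega\eta$ with $\omega\neq1$. This element stabilizes the DM.
\item The dark sector takes part in neutrino mass generation, so $\eta$ has a non-zero Yukawa coupling to the RH neutrinos.
\end{enumerate}
We assume nothing about the representations of the leptons, and all couplings may be complex. Hypercharge rotations and lepton parity are always symmetries, and we combine them freely with elements of $G_D$. In particular, we take every element to map $H_1$ to $H_1$ or $H_1^*$.

\subsection{Constraints}
\label{sec:constraints}

In the basis where the charged-lepton mass matrix $M_\ell$ is diagonal, we write $M_\nu=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$. The oscillation data are listed in Table~\ref{tab:data}. Our classification uses only three facts: the charged-lepton masses are distinct and non-zero, the neutrino masses are distinct, and no entry of $U$ vanishes. The smallest entry obeys $|U_{e3}|>0.14$ at $3\sigma$~\cite{nufit}.

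\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Parameter & Best fit & $3\sigma$ range\\
\hline
$\sin^2\theta_{12}$ & 0.3039 & 0.2875 -- 0.3212\\
$\sin^2\theta_{23}$ & 0.480 & 0.441 -- 0.581\\
$\sin^2\theta_{13}$ & 0.02240 & 0.02069 -- 0.02400\\
$\delta$ [degrees] & 207 & 117 -- 406\\
$\Delta m^2_{21}$ [$10^{-5}$ eV$^2$] & 7.451 & 7.241 -- 7.662\\
$\Delta m^2_{31}$ [$10^{-3}$ eV$^2$] & 2.514 & 2.469 -- 2.563\\
\hline
\end{tabular}
\caption{Oscillation parameters for normal ordering, from the ``with ATM-IC23'' analysis of Ref.~\cite{nufit}.}
\label{tab:data}
\end{table}

As in Refs.~\cite{BL,PPT}, we compute $M_\nu$ at second order in the neutrino Yukawa couplings. We also neglect charged-lepton Yukawa couplings in loops, whose relative size is $y_\tau^2/16\pi^2\lesssim10^{-5}$.

For a direct comparison, our benchmark points obey the cuts of Ref.~\cite{BL}. The potential is bounded from below, $|\lambda_i|<4\pi$, $\tan\beta\equiv v_2/v_1<3.4$, and the RH neutrino masses lie between $10^2$ and $10^5$~GeV. The Higgs misalignment angle satisfies $|\theta_H|<0.317$. The charged scalars satisfy $m_{h_2^\pm}>400$~GeV and $m_{\eta^\pm}>270$~GeV, and the new active neutral scalars lie above 150~GeV. The DM mass lies in one of the windows $50$--$70$~GeV or $535$~GeV--$20$~TeV, outside the region excluded by LEP.

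\subsection{Lepton assignments}
\label{sec:leptons}

The data fix how the SM leptons transform. Since $S$ is unbroken, its matrix $S_L$ on the lepton doublets commutes with $M_\ell M_\ell^\dagger$ and with $M_\nu M_\nu^\dagger$. Both have distinct eigenvalues, so
\begin{equation}
S_L=\mathrm{diag}(x_\alpha)=U\,\mathrm{diag}(x'_i)\,U^\dagger ,
\end{equation}
or $(x_\alpha-x'_i)U_{\alpha i}=0$. No entry of $U$ vanishes, and hence $S_L$ is a multiple of the identity. The condition $S_LM_\nu S_L^T=M_\nu$ then gives $S_L=\pm1$, and lepton parity lets us choose $+1$. Because $M_\ell$ is non-singular, $S$ is trivial on the $\ell_R$ as well.

Let $K$ be the normal subgroup generated by the conjugates of $S$. It acts trivially on $L$, $\ell_R$ and $H_1$. The $K$-invariant combinations of $H_2$ and $\eta$ form a subspace that is preserved by $G_D$ and does not contain $\eta$. By (i) this subspace is zero. Therefore $\Phi$ cannot couple to $\overline L\ell_R$, and $M_\ell$ is invariant under the whole group. Its eigenvalues are distinct, so in the mass basis every element $g$ acts by phases,
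\begin{equation}
L_\alpha\to\chi_\alpha(g)\,L_\alpha
\qquad\text{or}\qquad
L_\alpha\to\chi_\alpha(g)\,L_\alpha^{CP},
\qquad \alpha=e,\mu,\tau .
\label{eq:Lphases}
\end{equation}

We write the most general neutrino Yukawa interaction as
\begin{equation}
-\mathcal L_\nu=\sum_\alpha\overline L_\alpha\left(\tilde H_1\,h_\alpha+\tilde H_2\,a_\alpha+\tilde\eta\,b_\alpha\right)N+\text{h.c.},
\label{eq:yuk}
\end{equation}
where $\tilde\varphi=i\sigma_2\varphi^*$ and $h_\alpha$, $a_\alpha$, $b_\alpha$ are row vectors of length $n$. The $h_\alpha$ and $a_\alpha$ belong to the eigenspace of $S$ with eigenvalue $1$, and the $b_\alpha$ to the one with eigenvalue $\omega$. Thus every $b_\alpha$ is orthogonal to every $h_\beta$ and $a_\beta$. The Dirac mass matrix $m_D$ has rows $(v_1h_\alpha+v_2a_\alpha)/\sqrt2$, and some $b_\alpha$ is non-zero by (iii). It follows that
\begin{equation}
\mathrm{rank}\,m_D\le n-1 .
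\label{eq:rank}
\end{equation}

\section{3HDMs with Unitary Symmetry}
\label{sec:uni}

Suppose that all elements of $G_D$ are unitary, with $\Phi\to R(g)\Phi$ and $N\to W(g)N$. Let $Y_\alpha$ be the $2\times n$ matrix with rows $a_\alpha$ and $b_\alpha$. Invariance of Eq.~\eqref{eq:yuk} means $h_\alpha W=\chi_\alpha h_\alpha$ and $Y_\alpha W=\chi_\alpha RY_\alpha$. Eliminating $W$ gives
\begin{equation}
Y_\alpha h_\beta^\dagger=\chi_\alpha\chi_\beta^*\,R\,Y_\alpha h_\beta^\dagger,
\qquad
Z=\chi_\alpha\chi_\beta^*\,R\,Z\,R^\dagger ,
\label{eq:schur}
\end{equation}
where $Z=Y_\alpha Y_\beta^\dagger=\mathrm{diag}(a_\alpha a_\beta^\dagger,\;b_\alpha b_\beta^\dagger)$.

A non-zero $Y_\alpha h_\beta^\dagger$ would be a common eigenvector of all the $R(g)$, which contradicts (i). Hence the $h_\beta$ are also orthogonal to the $a_\alpha$.

The second relation shows that $ZZ^\dagger$ commutes with every $R(g)$. By Schur's lemma, $Z$ is either zero or invertible. If it is invertible, taking determinants gives $(\chi_\alpha\chi_\beta^*)^2=1$. Then $Z^2$ commutes with every $R(g)$ and is a multiple of the identity. In both cases
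\begin{equation}
b_\alpha b_\beta^\dagger=\pm\,a_\alpha a_\beta^\dagger .
\label{eq:gram}
\end{equation}
The sign is $+$ when $\chi_\alpha=\chi_\beta$, because $Z$ itself then commutes with $R$. In particular $|a_\alpha|=|b_\alpha|$. By the equality case of the Cauchy--Schwarz inequality, the $a_\alpha$ are all parallel if and only if the $b_\alpha$ are. When they are, Eq.~\eqref{eq:gram} gives
\begin{equation}
a_\alpha=y_\alpha\,a,\qquad b_\alpha=p_\alpha y_\alpha\,b,\qquad p_\alpha=\pm1,
\label{eq:signs}
\end{equation}
with unit vectors $a$ and $b$. The dark couplings can differ from the active ones only by signs.

Now assume $\mathrm{rank}\,m_D\le1$. Projecting the rows of $m_D$ on the span of the $a_\alpha$ and on its orthogonal complement gives $a_\alpha=y_\alpha a$ and $h_\alpha=y_\alpha h$ for a fixed $h$. By Eq.~\eqref{eq:signs}, only the two combinations $\sum_\alpha y_\alpha\overline L_\alpha$ and $\sum_\alpha p_\alpha y_\alpha\overline L_\alpha$ appear in Eq.~\eqref{eq:yuk}. Two of the three signs must agree, say $p_\beta=p_\gamma$. Some combination of $L_\beta$ and $L_\gamma$ alone therefore has no coupling to the RH neutrinos and stays massless. It is a column of $U$ with a vanishing entry, which is excluded. Together with Eq.~\eqref{eq:rank}, this proves the following.

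\begin{quote}
\emph{For every unitary group and any number of RH neutrinos, the data require $\mathrm{rank}\,m_D\ge2$. At least three RH neutrinos are needed.}
\end{quote}

The failures found for individual groups in Refs.~\cite{BL,PPT} are special cases.

The same relations settle the case $n=3$. One of the two eigenspaces of $S$ is then one-dimensional, so Eq.~\eqref{eq:signs} holds. Moreover $h_\alpha=y^S_\alpha c$, where $c$ is the direction orthogonal to $a$ and $b$ and defines a singlet $N_S$. All leptons with $y^S_\alpha\neq0$ have the same $\chi_\alpha$, and hence the same $p_\alpha$ (a sign that we may choose freely when $y_\alpha=0$). If all three signs are equal, we obtain the Yukawa structure of the $S_3$ model of Ref.~\cite{BL}. Otherwise $p_\alpha=-p_\beta=-p_\gamma$. If $N_S$ couples only to $L_\alpha$, the massless combination of $L_\beta$ and $L_\gamma$ survives and the model is excluded. In the remaining case $N_S$ couples only to $L_\beta$ and $L_\gamma$, which is the $D_4$ structure of Refs.~\cite{BL,PPT}. Larger unitary groups therefore give no new Yukawa structure.

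\section{3HDM with CP-like $D_4$ Symmetry}
\label{sec:d4}

We now take $n\le2$ and allow CP-like elements. Let $G_0$ be the normal subgroup of unitary elements. If $\Phi$ were irreducible under $G_0$, Section~\ref{sec:uni} would exclude the model. So $G_0$ preserves a direction in the $(H_2,\eta)$ plane, and by unitarity also the orthogonal one. Since $S\in G_0$, these can only be $H_2$ and $\eta$. Every CP-like element permutes the two directions, and by (i) some element $X$ exchanges them.

By Eq.~\eqref{eq:Lphases}, $X$ maps the $\eta$ coupling of $L_\alpha$ to the conjugate of its $H_2$ coupling. Both types of coupling are therefore present. They involve different eigenspaces of $S$, so $n=2$, and we may write $a_\alpha N=y_\alpha N_1$ and $b_\alpha N=z_\alpha N_2$. A non-singular, $S$-invariant Majorana matrix must be diagonal, and it forces $\omega=-1$. The element $XSX^{-1}$ reverses the sign of $H_2$ and leaves $L$ and $H_1$ unchanged. It must therefore reverse $N_1$, which gives $h_\alpha=0$.

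The element $X$ also exchanges $N_1$ and $N_2$ up to phases, so their masses are equal. We rephase $L_\alpha$ and $\ell_{R\alpha}$ together to set $\chi_\alpha(X)=1$. Invariance under $X$ then requires $z_\alpha=e^{i\zeta}y_\alpha^*$ with a flavor-independent $\zeta$. After making the Majorana masses positive and absorbing $\zeta$ into $\eta$, we have
\begin{align}
-\mathcal L={}&\sum_\alpha y^\ell_\alpha\,\overline L_\alpha H_1\ell_{R\alpha}
+\sum_\alpha\overline L_\alpha\left(y_\alpha\,\tilde H_2N_1+y_\alpha^*\,\tilde\eta\,N_2\right)\nonumber\\
&+\frac{m_N}{2}\left(\overline{N_1^c}N_1+\overline{N_2^c}N_2\right)+\text{h.c.}
\label{eq:L}
\end{align}
In this basis the mass and Yukawa terms fix the phases in $X$ up to two signs. These are removed by multiplying $X$ by $S$ and $XSX^{-1}$ as needed. The result is shown in Table~\ref{tab:charges}. The elements $S$ and $X$ generate $D_4$ (Appendix~\ref{app:group}), and Eq.~\eqref{eq:L} is, up to a choice of basis, the most general lepton Lagrangian that they allow.

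\begin{quote}
\emph{Every viable model with fewer than three RH neutrinos has the lepton Lagrangian~\eqref{eq:L} and the CP-like $D_4$ symmetry of Table~\ref{tab:charges}.}
\end{quote}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c||c|c|}
\hline
 & $L_\alpha$ & $\ell_{R\alpha}$ & $H_1$ & $N_D=(N_1,N_2)$ & $\Phi=(H_2,\eta)$\\
\hline\hline
$SU(2)_L$ & $\mathbf2$ & $\mathbf1$ & $\mathbf2$ & $\mathbf1$ & $\mathbf2$\\
$S$ & $L_\alpha$ & $\ell_{R\alpha}$ & $H_1$ & $(N_1,-N_2)$ & $(H_2,-\eta)$\\
$X$ & $L_\alpha^{CP}$ & $\ell_{R\alpha}^{CP}$ & $H_1^*$ & $(N_2^{CP},N_1^{CP})$ & $(\eta^*,H_2^*)$\\
\hline
\end{tabular}
\caption{Leptons and scalars of the model, with their images under the two generators.}
\label{tab:charges}
\end{table}

The vev of $H_2$ breaks $D_4$ to the dark parity $S$, and it breaks CP at the same time. At second order in $y$, each diagram for $M_\nu$ contains one RH neutrino propagator. Its two vertices give $y_\alpha y_\beta$ for $N_1$ and $y_\alpha^*y_\beta^*$ for $N_2$, and all other vertices are blind to lepton flavor. To all orders in the scalar, gauge and quark couplings,
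\begin{equation}
M_\nu=A\,y\,y^T+B\,y^*y^{*T},\qquad \rho\equiv|B/A| .
\label{eq:Mnu}
\end{equation}
Here $A$ is the seesaw term $-v_2^2/2m_N$ plus active loops, and $B$ is the dark loop. Their one-loop values are given in Appendix~\ref{app:loop}. One neutrino is massless. The matrix has rank two precisely when $AB\neq0$ and $y\times y^*\neq0$, so the second mass exists only because of the dark loop. It remains to show that Eq.~\eqref{eq:Mnu} fits the data.

\subsubsection*{Sum rule and solution}

The massless state is the real unit vector $\hat n\propto i\,y\times y^*$. Let $u$ and $w$ be the other two columns of $U$, with masses $m_a<m_b$, so that $M_\nu=m_a\,uu^T+m_b\,ww^T$. For complex vectors in the plane orthogonal to $\hat n$, define $[x,x']=\hat n\cdot(x\times x')$, and set
\begin{equation}
[u,u^*]=i\epsilon,\qquad [u,w^*]=q ,
\label{eq:epsq}
\end{equation}
where $\epsilon$ is real. The matrix $uu^\dagger+ww^\dagger$ is the real projector on the plane, so $[w,w^*]=-i\epsilon$. Antisymmetry gives $[w,u^*]=-q^*$. Since $(u^*,w^*)$ is an orthonormal basis of the plane, $\epsilon^2+|q|^2=1$.

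The only rephasings of the charged leptons that keep $\hat n$ real up to an overall phase are signs and a common phase. These leave $\epsilon^2$ and $(\mathrm{Re}\,q)^2$ unchanged, so both are observables. The $e$ component of $u\times u^*=i\epsilon\,\hat n$ gives
\begin{equation}
|\epsilon|=\frac{2|J|}{|\hat n_e\hat n_\mu\hat n_\tau|},
\label{eq:J}
\end{equation}
where $J$ is the leptonic Jarlskog invariant.

Let $m$ be the $2\times2$ restriction of $M_\nu$ to the plane, in a real orthonormal basis. Then $|\det m|=m_am_b$. Define $\Gamma$ by
\begin{equation}
\det(m+t\,m^*)=\det m+t\,\Gamma+t^2\det m^* .
\label{eq:Gamma}
\end{equation}
We evaluate $\Gamma$ in two ways, using the Cauchy--Binet formula $\det\sum_kc_k\,x_kx_k^T=\sum_{k<l}c_kc_l\,[x_k,x_l]^2$. From Eq.~\eqref{eq:Mnu}, the determinant in Eq.~\eqref{eq:Gamma} equals $(A+tB^*)(B+tA^*)[y,y^*]^2$. The bracket $[y,y^*]$ is imaginary, and therefore
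\begin{equation}
\Gamma=\left(|A|^2+|B|^2\right)[y,y^*]^2=-\left(\rho+\rho^{-1}\right)m_am_b .
\label{eq:Gamma1}
\end{equation}
From the decomposition into mass eigenstates,
\begin{align}
\Gamma&=-\epsilon^2(m_a^2+m_b^2)+m_am_b\,(q^2+q^{*2})\nonumber\\
&=-\epsilon^2(m_b-m_a)^2+m_am_b\left[4(\mathrm{Re}\,q)^2-2\right].
\label{eq:Gamma2}
\end{align}
Equating the two expressions gives the sum rule
\begin{equation}
\boxed{\;\frac{(1-\rho)^2}{\rho}+4\,(\mathrm{Re}\,q)^2=\epsilon^2\,\frac{(m_b-m_a)^2}{m_am_b}\;}
\label{eq:sum}
\end{equation}

For $\rho\neq1$ this is the only restriction. To see this, take any rank-two mass matrix that obeys Eq.~\eqref{eq:sum}. Rephase the leptons so that $\hat n$ is real, and use the common phase to set $\det m=-m_am_b$. Eqs.~\eqref{eq:Gamma}, \eqref{eq:Gamma2} and \eqref{eq:sum} give
\begin{equation}
\det(m-\rho\,m^*)=-m_am_b\left[1-\rho(\rho+\rho^{-1})+\rho^2\right]=0 .
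\end{equation}
A complex symmetric matrix of rank at most one has the form $\hat y\hat y^T$, so we can define $\hat y$ by
\begin{equation}
\hat y\,\hat y^T=\frac{M_\nu-\rho\,M_\nu^*}{1-\rho^2}.
\label{eq:inverse}
\end{equation}
Adding $\rho$ times the conjugate equation gives $M_\nu=\hat y\hat y^T+\rho\,\hat y^*\hat y^{*T}$. The couplings $y=e^{i\vartheta}\hat y/\sqrt{|A|}$, with $4\vartheta=\arg(B/A)$, then reproduce $M_\nu$ up to an unphysical overall phase.

For $\rho=1$, Eq.~\eqref{eq:Mnu} is real up to an overall phase and lepton mixing conserves CP. For every other value, Eqs.~\eqref{eq:J} and \eqref{eq:sum} force $J\neq0$.

\subsubsection*{Predictions}

Write $U=V\,\mathrm{diag}(1,e^{i\sigma},1)$, where $V$ has the standard parametrization and $\sigma$, defined modulo $180^\circ$, is the single Majorana phase. For normal ordering $m_1=0$, $\hat n_\alpha=|V_{\alpha1}|$ and
\begin{equation}
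q=e^{i\sigma}\,\frac{V_{\mu1}^*V_{\mu2}V_{\tau1}V_{\tau3}^*-V_{\tau1}^*V_{\tau2}V_{\mu1}V_{\mu3}^*}{|V_{e1}V_{\mu1}V_{\tau1}|}.
\end{equation}
At the best fit of Table~\ref{tab:data} one has $m_2=8.63$~meV, $m_3=50.14$~meV, $\epsilon^2=0.0610$ and $q=-0.969\,e^{i(\sigma+1.6^\circ)}$. The sum rule becomes
\begin{equation}
\frac{(1-\rho)^2}{\rho}+3.76\,\cos^2(\sigma+1.6^\circ)=0.243 .
\end{equation}
All six central values are therefore reproduced for any $\rho\neq1$ in the range $0.62\le\rho\le1.62$, with two solutions for $\sigma$. Whatever the scalar sector,
\begin{equation}
74^\circ\lesssim\sigma\lesssim103^\circ,\qquad
\langle m_{\beta\beta}\rangle=\left|s_{12}^2c_{13}^2m_2\,e^{2i(\sigma+\delta)}+s_{13}^2m_3\right|\simeq1.6\text{--}2.6~\text{meV}.
\end{equation}
A general rank-two matrix allows any $\sigma$ and $1.4$--$3.7$~meV. The window depends on $\delta$, and it closes on $\sigma=90^\circ$ as $\sin\delta\to0$.

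If $\delta$ is left free, $\epsilon^2$ reaches at most $0.261$, near $\delta=\pm90^\circ$, so that $0.37<\rho<2.7$. The dark loop must thus be comparable to the active term, and the ratio $m_2/m_3$ is not explained by a loop factor. This does not require strong coupling. The tree term is proportional to $v_2^2$, while the loops contain terms proportional to $v_1^2$, so a small $\tan\beta$ is enough.

For inverted ordering $\hat n_\alpha=|V_{\alpha3}|$, and Eq.~\eqref{eq:epsq} gives
\begin{equation}
|\epsilon|=|\sin2\theta_{12}\sin\delta|,\qquad q=e^{-i\sigma}\left(\cos\delta+i\cos2\theta_{12}\sin\delta\right).
\end{equation}
Here $(m_2-m_1)/\sqrt{m_1m_2}\simeq0.015$. The sum rule requires $\rho$ to lie within $1.4\%$ of unity and $|\mathrm{Re}\,q|<0.007$. Setting $\mathrm{Re}\,q=0$ and $m_1=m_2$ gives, to a few percent,
\begin{equation}
\langle m_{\beta\beta}\rangle\simeq\frac{c_{13}^2\,\sqrt{m_1m_2}\,\cos2\theta_{12}}{\sqrt{1-\sin^22\theta_{12}\sin^2\delta}} .
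\end{equation}
This is about $40$~meV at the best-fit phase for that ordering, $\delta=287^\circ$~\cite{nufit}.

\subsubsection*{The CKM phase}

The vev of $H_1$ is invariant under $X$. If $X$ is exact and the quarks couple only to $H_1$, the CKM matrix is therefore real. A realistic model needs one of two additions.

The first is to let the quark Yukawa couplings break $X$ explicitly. This adds no fields and preserves both the dark parity and the form of Eq.~\eqref{eq:Mnu}. However, $D_4$ is then only an approximate symmetry.

The second keeps $D_4$ exact. One adds a flavor doublet of real gauge-singlet scalars and a flavor doublet of vector-like quarks, which may be arbitrarily heavy. Appendix~\ref{app:quarks} shows that this reproduces any quark masses and CKM matrix, with no new lepton couplings. At low energy one is left with the same 3HDM and two RH neutrinos, together with scalar mass terms that break $D_4$ softly to $S$. The derivation of Eq.~\eqref{eq:Mnu} did not use the form of the potential, so the sum rule is unchanged.

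\subsubsection*{Benchmark points}

Tables~\ref{tab:in} and~\ref{tab:out} give two points that satisfy the cuts of Section~\ref{sec:constraints}. The entries follow from the closed formulas of Appendices~\ref{app:scalar} and~\ref{app:loop}. In both, the vacuum is a global minimum of the tree-level potential and the DM candidate is the scalar $\eta^0$. We chose them to have nearly the same $\rho$. For $\rho=0.663$ and the best-fit data, Eq.~\eqref{eq:inverse} on the branch $\sigma\simeq80^\circ$ gives
\begin{equation}
\sqrt{|A|}\;(y_e,\,y_\mu,\,y_\tau)\simeq(0.41-1.10\,i,\;\;4.34+2.81\,i,\;\;-3.75)~\text{meV}^{1/2}.
\end{equation}
The largest coupling is $6\times10^{-6}$ at Point~I and $7\times10^{-5}$ at Point~II.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
\textbf{Input parameters} & Point I & Point II\\
\hline
$v_2$ [GeV] & 60 & 24.5\\
$m_N$ [GeV] & $5\times10^3$ & $10^5$\\
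$\mu_a,\ \mu_d$ [GeV] & 0,\ \ 0 & 2500,\ \ 1000\\
$\lambda_1,\ \lambda_2$ & 0.1377,\ \ 3.337 & 0.1321,\ \ 0.13\\
$\lambda_3,\ \lambda_4$ & 2.347,\ \ 5.556 & 0.1,\ \ 0.5\\
\hline
\end{tabular}
\caption{Parameters of the potential~\eqref{eq:Vsq} and RH neutrino mass, with $v=246$~GeV.}
\label{tab:in}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
\textbf{Output parameters} & Point I & Point II\\
\hline
$m_{h_1^0},\ m_{h_2^0}$ [GeV] & 125.2,\ \ 155.0 & 125.2,\ \ 2500\\
$m_{h_2^A}=m_{h_2^\pm}$ [GeV] & 410.0 & 2503\\
$m_{\eta^0}$ [GeV] & 65.0 & 1000\\
$m_{\eta^A}=m_{\eta^\pm}$ [GeV] & 402.9 & 1007\\
$|\theta_H|$ & 0.246 & $2.5\times10^{-4}$\\
\hline
$A$ [GeV] & $-0.751$ & $-5.86\times10^{-3}$\\
$B$ [GeV] & $-0.498$ & $-3.89\times10^{-3}$\\
$\rho$ & 0.663 & 0.664\\
$\sigma$ & $80^\circ$ or $96^\circ$ & $80^\circ$ or $96^\circ$\\
$\langle m_{\beta\beta}\rangle$ [meV] & 1.8 or 2.4 & 1.8 or 2.4\\
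\hline
\end{tabular}
\caption{Scalar spectrum, one-loop coefficients and predictions. The six oscillation parameters take the best-fit values of Table~\ref{tab:data}.}
\label{tab:out}
\end{table}

Point~I has an exactly symmetric potential and serves as the comparison with Ref.~\cite{BL}. Like the points given there, it has large quartic couplings, so its one-loop value of $\rho$ is only indicative. Its charged scalars do not decouple from $h\to\gamma\gamma$~\cite{BD}, a constraint that is not among the cuts above and that disfavors such spectra. Point~II includes the soft terms and is weakly coupled. Its new scalars are heavy, and the theory below $2.5$~TeV is an inert doublet model. We have not computed the relic density for either point.

\section{Conclusions}
\label{sec:conc}

We have classified the lepton sectors of DDM 3HDMs with at most two RH neutrinos, without restricting the group or the lepton assignments. A unitary symmetry makes the dark Yukawa couplings equal to the active ones up to signs, and this always leaves a zero in the mixing matrix. With three RH neutrinos, every unitary group leads to one of the two Yukawa structures of Ref.~\cite{BL}. If the symmetry is to be exact, with a complex CKM matrix and no further fields, those models are therefore minimal among all groups.

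A CP-like symmetry replaces the signs by complex conjugation and removes the obstruction. The resulting $D_4$ lepton sector is unique and has two RH neutrinos, the smallest possible number. The dark loop is needed for the second neutrino mass, and the symmetry breaking that leaves the dark parity also produces leptonic CP violation. The model fits all oscillation data and obeys the sum rule~\eqref{eq:sum}. At the present best fit it predicts $m_1=0$, a Majorana phase between about $74^\circ$ and $103^\circ$, and $\langle m_{\beta\beta}\rangle\simeq1.6$--$2.6$~meV. These predictions hold whether the CKM phase comes from explicit breaking or from the heavy sector of Appendix~\ref{app:quarks}.

\appendix

\section{The CP-like $D_4$ Group}
\label{app:group}

We choose the phase of $\psi^{CP}$ so that ordinary CP maps each Yukawa and mass operator to its Hermitian conjugate. Group relations are understood up to $(-1)^F$. From Table~\ref{tab:charges}, $S^2=X^2=e$, and $XSX$ reverses the signs of $H_2$ and $N_1$. With $T=XS$, the element $T^2$ acts as $-1$ on $\Phi$ and $N_D$ and trivially on the SM fields. Hence
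\begin{equation}
S^2=T^4=e,\qquad STS=T^{-1},
\end{equation}
which is the presentation of $D_4$. The four unitary elements form $Z_2\times Z_2$, and $T$ is a CP4 transformation~\cite{IvanovSilva}. The abstract group is the one used in Refs.~\cite{BL,PPT}, where all eight elements are unitary.

\section{Scalar Sector}
\label{app:scalar}

With $|\Phi|^2=|H_2|^2+|\eta|^2$, the most general invariant potential is
\begin{align}
V={}&-\mu_H^2|H_1|^2-\mu_\Phi^2|\Phi|^2+\lambda_1|H_1|^4+\lambda_2|\Phi|^4+\lambda_3|H_2|^2|\eta|^2+\lambda_4|H_1|^2|\Phi|^2\nonumber\\
&+\lambda_5\left(|H_1^\dagger H_2|^2+|H_1^\dagger\eta|^2\right)+\lambda_7|H_2^\dagger\eta|^2\nonumber\\
&+\tfrac12\left\{\lambda_6\left[(H_1^\dagger H_2)^2+(\eta^\dagger H_1)^2\right]+\lambda_8(H_2^\dagger\eta)^2+\text{h.c.}\right\},
\end{align}
where $\lambda_6$ and $\lambda_8$ may be complex. For the benchmarks we take $\lambda_5=\lambda_6=-\lambda_4/2$ and $\lambda_7=\lambda_8=0$. Including two soft terms, and up to a constant,
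\begin{align}
V={}&\lambda_1\left(|H_1|^2-\tfrac12v_1^2\right)^2+\lambda_2\left(|\Phi|^2-\tfrac12v_2^2\right)^2+\lambda_3|H_2|^2|\eta|^2\nonumber\\
&+\lambda_4\sum_{\varphi=H_2,\eta}\left[|H_1|^2|\varphi|^2-(\mathrm{Re}\,H_1^\dagger\varphi)^2\right]
+\mu_a^2\,|c_\beta H_2-s_\beta H_1|^2+\mu_d^2\,|\eta|^2 .
\label{eq:Vsq}
\end{align}
The potential is $D_4$-symmetric for $\mu_a=\mu_d=0$. With $v^2=v_1^2+v_2^2$, expansion around the vacuum gives
\begin{align}
m^2_{h_2^A}=m^2_{h_2^\pm}&=\tfrac12\lambda_4v^2+\mu_a^2,\\
m^2_{\eta^0}&=\tfrac12\lambda_3v_2^2+\mu_d^2,\\
m^2_{\eta^A}=m^2_{\eta^\pm}&=m^2_{\eta^0}+\tfrac12\lambda_4v_1^2 .
\end{align}
The real parts of $H_1^0$ and $H_2^0$ have the mass matrix
\begin{equation}
M_R^2=\begin{pmatrix}2\lambda_1v_1^2+\mu_a^2s_\beta^2&-\mu_a^2s_\beta c_\beta\\-\mu_a^2s_\beta c_\beta&2\lambda_2v_2^2+\mu_a^2c_\beta^2\end{pmatrix},
\qquad OM_R^2O^T=\mathrm{diag}(m^2_{h_1^0},m^2_{h_2^0}).
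\end{equation}
We define $\theta_H$ as the angle between $h_1^0$ and the vev direction $(c_\beta,s_\beta)$.

\subsubsection*{Vacuum stability}

For $\lambda_{1,2,3,4}>0$ and $\mu_a^2,\mu_d^2\ge0$, every term in Eq.~\eqref{eq:Vsq} is non-negative, the $\lambda_4$ term by the Cauchy--Schwarz inequality. All terms vanish on the vacuum in (ii). The potential is thus bounded from below, and this vacuum is a global minimum.

\section{One-Loop Mass Contributions}
\label{app:loop}

We use the one-loop Majorana mass of the light neutrinos in a multi-doublet seesaw, computed in Ref.~\cite{GL}. For a RH neutrino of mass $m_N$, define
\begin{equation}
F(m)=\frac{m_N}{32\pi^2}\,\frac{m^2}{m_N^2-m^2}\,\ln\frac{m_N^2}{m^2}.
\end{equation}
A physical neutral scalar $\phi$ with coupling $-\mathcal L=\Delta_\alpha\overline\nu_\alpha N\phi/\sqrt2$ contributes $F(m_\phi)\,\Delta\Delta^T$. The $Z$ boson and its Goldstone boson together contribute $6F(m_Z)\,m_Dm_D^T/v^2$. For the spectrum of Appendix~\ref{app:scalar}, this gives
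\begin{align}
A&=-\frac{v_2^2}{2m_N}+\sum_{i=1}^2O_{i2}^2\,F(m_{h_i^0})-c_\beta^2\,F(m_{h_2^A})+3s_\beta^2\,F(m_Z),\\
B&=F(m_{\eta^0})-F(m_{\eta^A}).
\end{align}
Corrections to $m_D$ and $m_N$ only rescale the tree term, and we omit them.

\section{Quark Sector}
\label{app:quarks}

We follow Ref.~\cite{BBP}. Related constructions use CP4 with vector-like quarks~\cite{CN} and break the DDM symmetry at a high scale~\cite{LP}. Add two real gauge singlets $\xi=(\xi_1,\xi_2)$ and two vector-like down-type singlet quarks $D=(D_1,D_2)$. They transform under $S$ and $X$ in the same way as $\Phi$ and $N_D$. The SM quarks are even under $S$ and undergo ordinary CP under $X$, so their Yukawa matrices $Y_u$ and $Y_d$ are real.

The potential $\kappa_1(\xi_1^2+\xi_2^2-v_\xi^2)^2+\kappa_2\,\xi_1^2\xi_2^2$, with $\kappa_{1,2}>0$, has a minimum at $\langle\xi\rangle=(v_\xi,0)$, which preserves $S$. For large $v_\xi$ and correspondingly small portal couplings, the invariants
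\begin{equation}
\xi_1H_1^\dagger H_2+\xi_2\,\eta^\dagger H_1+\text{h.c.},\qquad(\xi_1^2-\xi_2^2)\left(|H_2|^2-|\eta|^2\right)
\end{equation}
reduce to the soft terms of Eq.~\eqref{eq:Vsq}, up to shifts of $\mu_H^2$ and $\mu_\Phi^2$. Terms of the form $\xi NN$ are odd under $T^2$, so Eq.~\eqref{eq:L} receives no new couplings.

The quark interactions that we need are
\begin{equation}
-\mathcal L\supset\overline Q\,Y_dH_1d_R+\left(\xi_1\overline D_{1L}\,f+\xi_2\overline D_{2L}\,f^*\right)d_R+M_0\,\overline D_LD_R+\text{h.c.},
\end{equation}
where $f$ is a complex row vector. The allowed coupling $\overline Q\Phi D_R$ is set to zero. The combination $v_\xi f\,d_R+M_0D_{1R}$ pairs with $D_{1L}$ and acquires the mass $M_1=(M_0^2+v_\xi^2ff^\dagger)^{1/2}$. Projecting it out leaves a light Yukawa matrix with
\begin{equation}
Y_{\rm eff}Y_{\rm eff}^\dagger=Y_d\left(1-xx^\dagger\right)Y_d^T,\qquad x=v_\xi f^\dagger/M_1 .
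\end{equation}
The vector $x$ can be any complex vector with $|x|<1$, and it stays fixed when $v_\xi$ and $M_0$ are scaled up together.

Let $\mathcal H$ be the positive Hermitian matrix that $Y_{\rm eff}Y_{\rm eff}^\dagger$ must equal in the basis where $Y_u$ is diagonal. Its imaginary part is a real antisymmetric $3\times3$ matrix, so it can be written as $r_1r_2^T-r_2r_1^T$ with real vectors $r_{1,2}$. For $r=r_1+ir_2$, the matrix $\mathcal H+rr^\dagger$ is real and positive. Choose $Y_d=(\mathcal H+rr^\dagger)^{1/2}$ and $x=Y_d^{-1}r$. Then $Y_d(1-xx^\dagger)Y_d^T=\mathcal H$, and the positivity of $\mathcal H$ ensures $|x|<1$. Any down-quark masses and any CKM matrix are obtained in this way.

\end{document}
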